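\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CX}{\mathcal X}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\LL}{\overline{\mathcal L}}
\newcommand{\Zh}{\widehat{\mathcal Z}}
\newcommand{\adeg}{\widehat{\deg}_{\LL}}
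\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bq}{\mathbf q}
\newcommand{\bn}{\mathbf n}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ob}{ob}

\begin{document}
\title{Modular Heights of Unitary Shimura Varieties:\\ A Proof by Two Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Guo's formula for the modular height of a unitary Shimura variety over a CM field. We embed the variety in a larger one in two ways and subtract the two pull-backs of the arithmetic generating series of divisors. Modularity on the generic fiber then shows that the arithmetic degree of the generating series, multiplied by a difference of two theta series, is a modular form.

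The formula follows by induction from dimension zero, one prime at a time. No local intersection multiplicity is computed, and no earlier height formula is used.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of the modular height formula of Z. Guo \cite[Theorem~1.1]{Guo3}. The original proof takes three papers \cite{Guo1,Guo2,Guo3}. It rests on the height formulas of Yuan--Zhang \cite{YZ} and Yuan \cite{Yuan}, on holomorphic projection and pseudo-theta series, and on local intersection computations at split, inert and ramified places. The proof below uses none of these.

\subsection{Modular height of the unitary Shimura variety}

Let $F$ be a totally real field of degree $d\ge2$, and let $E/F$ be a CM extension with quadratic character $\eta$. Fix an embedding $\iota:E\to\CC$. We assume throughout that
\begin{equation}\label{hypothesis}
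\begin{gathered}
\text{every place of $F$ above $2$ splits in $E$, and}\\
\text{every finite place of $F$ that ramifies in $E$ is unramified over $\QQ$.}
\end{gathered}
\end{equation}
Let $V$ be a Hermitian space over $E$ with norm $q(x)=\langle x,x\rangle$, of signature $(n,1)$ at $\iota$ and positive definite at the other infinite places. Call a lattice $\Lambda\subset V$ \textit{standard} at a finite place $v$ of $F$ in the following cases:
\begin{itemize}
\item $v$ is unramified in $E$, and $\Lambda_v^\vee=\Lambda_v$;
\item $v$ is ramified, $n$ is odd, and $\Lambda_v^\vee=\varpi_{E_v}^{-1}\Lambda_v$;
\item $v$ is ramified, $n$ is even, and $\Lambda_v^\vee\subset\varpi_{E_v}^{-1}\Lambda_v$ has colength one.
\end{itemize}

Suppose that $\Lambda$ is standard everywhere, and let $U$ be its stabilizer. The unitary Shimura variety $X$ over $E$ has complex points
\[
 \U(V)(F)\backslash D\times\U(V)(\Af)/U,
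\]
where $D$ is the ball of negative lines in $V\otimes_\iota\CC$ and $\Af$ is the ring of finite adeles of $F$. The Hodge bundle $L$ is the tautological bundle, with $\|s\|^2=-q(s)$. It extends to a Hermitian line bundle $\LL$ on the integral model of Rapoport--Smithling--Zhang (RSZ), which we recall in Subsection~\ref{models}. The \textit{modular height} is
\[
 h_{\LL}(X)=\frac{\widehat{\deg}(\LL^{n+1})}{\deg(L^n)},
\]
with arithmetic degrees normalized over $\CO_E$.

\begin{theorem}[Guo]\label{main}
Let $n\ge1$. Then
\begin{align*}
 h_{\LL}(X)={}&2\sum_{i=0}^n\frac{L_f'(i+1,\eta^{i+1})}{L_f(i+1,\eta^{i+1})}
 +2(n+1)\log|d_F|+\Big(n+2+\Big\lfloor\frac n2\Big\rfloor\Big)\log d_{E/F}\\
 &+[F:\QQ]\Big((n+1)\sum_{i=1}^n\frac1i-n-2(n+1)(\gamma+\log(2\pi))\Big).
\end{align*}
Here $L_f$ is the finite part of the Hecke $L$-function, $\gamma$ is Euler's constant, $d_F$ is the discriminant of $F$, and $d_{E/F}$ is the norm of the relative discriminant $\fd_{E/F}$.
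\end{theorem}

Our hypotheses are parts (2)--(4) of \cite[Assumption~2.4]{Guo2}. Part (1) of that assumption is not needed. Put $H_n=\sum_{i=1}^n1/i$ and
\begin{equation}\label{Delta}
\begin{aligned}
 \Delta_n={}&2\frac{L_f'(n+1,\eta^{n+1})}{L_f(n+1,\eta^{n+1})}+2\log|d_F|
 +d\big(H_n-2\gamma-2\log(2\pi)\big)\\
 &+\begin{cases}2\log d_{E/F},&n\text{ even},\\ \log d_{E/F},&n\text{ odd}.\end{cases}
\end{aligned}
\end{equation}
Since $H_0+\dots+H_n=(n+1)H_n-n$, the right hand side of Theorem~\ref{main} is
\[
 \fh_n:=\Delta_0+\Delta_1+\dots+\Delta_n.
\]

Over $\QQ$, formulas of this kind were obtained by Bost and K\"uhn \cite{Kuh} for modular curves, by Kudla--Rapoport--Yang \cite{KRY} for Shimura curves, and by Bruinier--Burgos Gil--K\"uhn \cite{BBK} for Hilbert modular surfaces. H\"ormann \cite{Hor} treated orthogonal Shimura varieties up to contributions of bad primes, and Bruinier--Howard \cite{BH} treated unitary ones. The last three works induct on the dimension with Borcherds products, which are not available for $F\ne\QQ$. Over totally real fields, Yuan \cite{Yuan} treated quaternionic Shimura curves. Guo extended his method to all dimensions, using also the work of Qiu \cite{Qiu}. We know of no other proof of Theorem~\ref{main}.

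\subsection{Theorem of the arithmetic degree}

The lattice conditions cannot be kept at all places when the dimension drops. We therefore prove a statement that concerns a single prime $p$. Put
\[
 \CQ_p=\sum_{\ell\ne p}\QQ\log\ell,
\]
and write $\equiv$ for congruence modulo $\CQ_p$.

Let $n\ge0$, and let $\Lambda\subset V$ be standard at the places above $p$ and arbitrary elsewhere. Section~\ref{geometry} attaches to it a smooth projective model $\CX$ at $p$, with height $h(\CX)\in\RR/\CQ_p$. It carries arithmetic special divisors $\Zh_t(y)$, indexed by $t\in F$ and $y\in\RR_{>0}^d$. Let $\adeg$ denote the normalized intersection with $\LL^n$. Section~\ref{analysis} attaches to $\Lambda$ an Eisenstein series of weight $n+1$. Let $\CE_t$ and $\CE_t'(y)$ be the Fourier coefficients of its value and derivative at $s=0$. Finally, put
\[
 c=d(\gamma+\log(4\pi)),\qquad
 \kappa=\begin{cases}2,&n=0,\\1,&n\ge1.\end{cases}
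\]

\begin{theorem}\label{local}
For every $n\ge0$ we have $h(\CX)\equiv\fh_n$, and for every $t\in F$,
\[
 \adeg\Zh_t(y)+\kappa^{-1}\CE'_t(y)+(\fh_n+c)\CE_t\equiv0.
\]
\end{theorem}

This is an arithmetic Siegel--Weil formula; compare \cite[Theorem~1.2]{Guo3}. By the functional equation, $\fh_0=-2L_f'(0,\eta)/L_f(0,\eta)$. This is the CM height of \cite[Theorem~1.1]{Guo2}, which is deduced there from the work of Yuan--Zhang on the averaged Colmez conjecture. Here it is the first case of the induction and has the same proof as the other cases.

\subsection{Idea of proof}

Let $\CD$ be the series whose coefficients are the left hand sides in Theorem~\ref{local}. By the Siegel--Weil formula they do not depend on $y$. The constant term is $\fh_n-h(\CX)$.

\subsubsection*{Two embeddings}

Let $W$ be a totally positive Hermitian plane, and let $\CX^+$ be the model for $V\perp W$. Translating the natural map $i_1:\CX\to\CX^+$ by an element $k\in\SU(W)(\Af^p)$ gives a second map $i_k$. Pull-back along either map multiplies the generating series of $\CX$ by a theta series of $W$. We choose $k$ so that the difference $\theta$ of these two theta series is nonzero.

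The two maps agree on connected components. Hence $\adeg\circ(i_1^*-i_k^*)$ sees only the generic fiber and the curvature of a Hermitian line bundle. Both of these are known to be modular for the generating series. It follows that $\theta\CD$ is a modular form modulo $\CQ_p$.

\subsubsection*{The comparison}

If $t$ has the least possible valuation at every place above $p$, the special divisor of index $t$ is smooth and has the height of a model of dimension $n-1$. For $n=0$ it is empty. By induction, $\CD_t\equiv0$ for these $t$. A quotient of modular forms of our level at $p$ is determined by such coefficients, so $\CD\equiv0$.

\subsubsection*{Sources}

Working modulo logarithms of primes and inducting through special divisors are ideas of \cite{BBK,Hor,BH}, also used in \cite{Guo3}. Adding two definite lattices with different theta series is Borcherds' embedding trick \cite[Section~8]{Bor}. Generating series are divided by theta series in \cite{YZZ,Kud3}. Pairing with a cycle of degree zero, and then killing a modular form by its coefficients of least valuation, is the method of W.~Zhang \cite{Zha} and Mihatsch--Zhang \cite{MZ}; see \cite{Li} for a recent application to the arithmetic Siegel--Weil formula. We have not seen the difference of two embeddings used as the cycle of degree zero. This choice is what removes the local computations.

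Apart from classical facts, we quote three results: the smoothness of the RSZ models (Theorem~\ref{RSZ}), the Siegel--Weil formula (Theorem~\ref{SW}), and modularity on the complex fiber (Theorem~\ref{modularity}). None of them concerns heights. Section~\ref{geometry} treats the integral models, Section~\ref{analysis} the Eisenstein series, and Section~\ref{comparison} the comparison.

\section{Integral models and special divisors}\label{geometry}

In this section we construct $\CX$ and its special divisors. We begin with a lemma on lattices, which allows us to realize a model of odd rank as a special divisor on a model of even rank. For Rapoport--Zink spaces, this realization is due to \cite{RSZ1,Yao}. All deformation theory then takes place in even rank.

The prime $p$ is fixed until Subsection~\ref{final}. Let $\fd_F$ be the different of $F$. Put
\[
 m=n+1,\qquad \chi=\eta^m,\qquad \fn=\fd_F\fd_{E/F},\qquad
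 \fa=\begin{cases}\fd_{E/F},&m\text{ even},\\ \CO_F,&m\text{ odd}.\end{cases}
\]

\begin{definition}
An element $t\in F$ is minimal if it is totally positive and $v(t)=v(\fa)$ for all $v\mid p$.
\end{definition}

\subsection{An algebraic lemma of Hermitian lattices}

Put $R=\CO_E\otimes\ZZ_{(p)}$ and $R_0=\CO_F\otimes\ZZ_{(p)}$. Choose $\delta\in R$ with $\bar\delta=-\delta$ which, above $p$, is a uniformizer at the ramified places and a unit at the others. In this section lattices are $R$-lattices, and standard means standard above $p$. A lattice of even rank is standard exactly when the skew-Hermitian form
\[
 [x,x']=\delta^{-1}\langle x,x'\rangle
\]
is perfect on it. Its norms then lie in $\delta R\cap F=\delta^2R_0$. By \cite{Jac}, its completions are determined up to isometry by its rank, as are self-dual lattices at unramified places. At a ramified place, a standard lattice of odd rank is $\Lambda'\perp\CO_{E_v}e$, with $\Lambda'$ standard of even rank and $q(e)$ a unit.

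\begin{lemma}\label{lattice}
Let $\Lambda^\sharp$ be standard of even rank, and let $u\in\Lambda^\sharp$ satisfy $q(u)\in\delta^2R_0^\times$. Then orthogonal projection identifies $\Lambda^\sharp/Ru$ with a standard lattice in $u^\perp$. For $v\mid p$, the pair $(\Lambda_v^\sharp,u)$ is determined up to isometry by its rank and $q(u)$. Every standard lattice of odd rank arises in this way with $q(u)$ totally positive.
\end{lemma}

\begin{proof}
At an unramified place, $u$ splits off and its complement is self-dual. At a ramified place, $u$ is primitive because its norm has the least possible valuation. Hence $\Lambda_v^\sharp$ contains a vector $f=e+u/\delta$ with $e\perp u$. The Gram matrix of $u,f$ for $[\ ,\ ]$ has non-units on the diagonal and units off it. Therefore
\begin{equation}\label{normal form}
 \Lambda^\sharp_v=\Lambda'\perp\big(\CO_{E_v}u+\CO_{E_v}(e+u/\delta)\big)
\end{equation}
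with $\Lambda'$ standard. The projection is $\Lambda'\perp\CO_{E_v}e$, and $q(e)=q(f)+q(u)/\delta^2$ is a unit. The lattice contains $\delta e$, and $p$ is odd. So we may multiply $e$ by an element of $1+\delta^2\CO_{F_v}$ to get $q(e)=q(u)/\delta^2$. This proves uniqueness.

Conversely, given a standard lattice of odd rank, choose a totally positive $q(u)\in\delta^2R_0^\times$ close to $\delta^2q(e)$ at the ramified places. Rescale $e$ to get equality, and define $\Lambda_v^\sharp$ by \eqref{normal form}. At the unramified places take the orthogonal sum with $\CO_{E_v}u$.
\end{proof}

\subsection{RSZ models and Hodge bundles}\label{models}

Let $K\subset\CC$ be a number field containing all conjugates of $E$, and put $\CO=\CO_K\otimes\ZZ_{(p)}$. We enlarge $K$ freely. In particular, the connected components of each smooth projective $\CO$-scheme below may be assumed to have geometrically irreducible fibers. Abelian schemes are taken up to isogeny of degree prime to $p$.

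Fix a principally polarized abelian scheme $A_0$ over $\CO$ with complex multiplication by $R$, whose CM type contains $\iota$. For a polarized abelian scheme $(A,\lambda)$ with compatible $R$-action, $\Hom_R(A_0,A)$ has the totally positive Hermitian form $\langle x,x'\rangle=\lambda_0^{-1}x'^\vee\lambda x$. Write
\[
 0\longrightarrow\Fil A\longrightarrow H(A)\longrightarrow\Lie A\longrightarrow0
\]
for the Hodge filtration of the first de Rham homology.

Let $\Lambda\subset V$ be standard of rank $m\ge2$, and let $U^p\subset\U(V)(\Af^p)$ be a sufficiently small compact open subgroup. The fiber $\CM(\Lambda)$ of the RSZ model over $A_0$ classifies triples $(A,\lambda,\alpha)$ as follows.
\begin{itemize}
\item The ring $R$ acts on $\Lie A$ with the characteristic polynomial of $m\Lie A_0-\iota+\bar\iota$.
\item The kernel of $\lambda$ is killed by $\delta$, and its $v$-part has the order of $\Lambda_v^\vee/\Lambda_v$.
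\item The level structure $\alpha$ is a $U^p$-orbit of isometries $\Hom_E(\widehat V^pA_0,\widehat V^pA)\to V(\Af^p)$, where $\widehat V^p$ is the rational Tate module away from $p$.
\end{itemize}
One also imposes the Eisenstein, wedge, spin and sign conditions. We need only two features of them, for even $m$. First, they concern only the geometric fibers of $A$ and the isomorphism class of the pair of $R\otimes\CO_S$-modules $\Fil A\subset H(A)$ over the base $S$. Second, consider a geometric point with residue field $\FF$ of characteristic $p$, and let $\mathfrak m$ be the kernel of $\bar\iota:R\otimes\FF\to\FF$. If $\mathfrak m$ lies over a ramified place, the spin condition says that $\delta$ does not kill $(\Lie A)_{\mathfrak m}$.

\begin{theorem}[{\cite[Sections~4--5]{RSZ2}, \cite{RSZ1,RSZ3}; see also \cite{LMZ}}]\label{RSZ}
Under \eqref{hypothesis}, $\CM(\Lambda)$ is smooth and projective over $\CO$ of relative dimension $n$. Its complex fiber is the Shimura variety of $\U(V)$ of level $U=U_pU^p$, where $U_p$ is the stabilizer of $\Lambda_p$.
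\end{theorem}

Being proper, $\CM(\Lambda)$ is closed in the moduli space of all triples. Thus a triple over a flat $\CO$-scheme belongs to $\CM(\Lambda)$ as soon as its generic fiber does.

For a real place $\nu$, let $V^\nu$ be the Hermitian space with the same finite localizations as $V$, of signature $(n,1)$ at $\nu$ and positive definite elsewhere. It is anisotropic because $d\ge2$. Let $\sigma:K\to\CC$ be an embedding with $\sigma\iota|_F=\nu$. Taking Betti homology identifies the fiber at $\sigma$ with
\begin{equation}\label{uniformization}
 X^\nu=\U(V^\nu)(F)\backslash D^\nu\times\U(V)(\Af)/U .
\end{equation}

\subsubsection*{The Hodge bundle}

The sheaf $\CN=\mathcal Hom_R(H(A_0),H(A))$ is locally free of rank $m$ over $R\otimes\CO_{\CM(\Lambda)}$. Consider the natural map
\[
 \ob:\CN\longrightarrow\mathcal Hom(\Fil A_0,\Lie A).
\]
On $X^\nu$ its image is $L^{-1}$. At $z\in D^\nu$, a vector $x\in V^\nu$ maps to the linear form $s\mapsto\langle s,x\rangle$ on the line $z$, whose squared norm is
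\[
 \|x\|_z^2=|\langle s,x\rangle|^2/(-q(s)),\qquad 0\ne s\in z.
\]
The integral Hodge bundle is defined by
\[
 \CL^{-1}=(\operatorname{im}\ob)^{\vee\vee}.
\]
This is the bundle of \cite[Sections~3.2 and~3.3]{Guo3}, written uniformly. In the notation used there, $\operatorname{im}\ob$ consists of the maps from $\Fil Y$ to the Lie summand of rank one at an unramified place, and to $\mathcal I_A$ at a ramified place.

For even $m$, the map $\lambda\delta^{-1}$ is an isomorphism. Hence $[\ ,\ ]$ is $R$-valued on $\Hom_R(A_0,A)$, and it defines a perfect skew-Hermitian form on $\CN$. The first two parts of the next lemma are well known; compare \cite{How} and \cite[Lemma~2.39]{LL}.

\begin{lemma}\label{deformation}
Let $m$ be even, and let $s$ be a geometric point of $\CM(\Lambda)$ of characteristic $p$.
\begin{enumerate}[(1)]
\item The image of $\ob$ is locally a direct summand of rank one, so it equals $\CL^{-1}$.
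\item Let $S\subset S'$ be a thickening of $\CM(\Lambda)$-schemes by an ideal $I$ with $I^2=0$. Each $x\in\Hom_R(A_0,A_S)$ defines a section of $\CN_{S'}$, and $x$ lifts to $S'$ if and only if $\ob(x)\in I\otimes\CL^{-1}$ vanishes.
\item For each $a\in\CN_s$ there is a tangent vector to the special fiber at $s$ along which the obstruction to lifting any $x\in\Hom_R(A_0,A_s)$ is $[x,a]\ob(a)$.
\item If $j\in\Hom_R(A_0,A_s)$ and $q(j)\in\delta^2R_0^\times$, then $j$ is part of a basis of $\CN_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The base is reduced and the generic rank is one, so it suffices to show that $\ob\ne0$ at $s$. Otherwise a basis of $\CN_s$ gives a surjection $(\Lie A_0)_{\mathfrak m}^m\to(\Lie A)_{\mathfrak m}$. If $\mathfrak m$ lies over an unramified place, then $\iota$ and $\bar\iota$ have different reductions, and the target has dimension one more than the source. If $\mathfrak m$ lies over a ramified place, then $(\Lie A_0)_{\mathfrak m}$ is a line by \eqref{hypothesis}. It is killed by $\delta$, which contradicts the spin condition.

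(2) Given (1), this is the Grothendieck--Messing criterion \cite{Mes}.

(3) Since $[\ ,\ ]$ is skew-Hermitian, $\xi(b)=[b,a]a$ satisfies $[\xi b,b']+[b,\xi b']=0$. Write $H(A_s)=\CN_s\otimes_{R\otimes\FF}H(A_0)$. Over the dual numbers, $1-\varepsilon\xi$ is an automorphism of this module which respects the $R$-action and the polarization. So $(1-\varepsilon\xi)\Fil A_s$ defines a deformation in $\CM(\Lambda)$. The homomorphism $x$ lifts to it exactly when $(1+\varepsilon\xi)x$ preserves the original filtrations, that is, when $\ob(\xi x)=0$.

(4) At an unramified place, $[j,j]$ is a unit. Let $v$ be ramified, of residue degree $f$ over $p$. By \eqref{hypothesis}, the covariant Dieudonn\'e module of $A_s[v^\infty]$ is $\bigoplus_{i\in\ZZ/f}D_i$, where each $D_i$ is free of rank $m$ over a discrete valuation ring with uniformizer $\delta$. Moreover $(\Lie A_s)_i=D_i/\mathsf VD_{i+1}$.

Suppose that $i$ is not induced by $\iota$. By flatness of $\CM(\Lambda)$, the ring $R$ acts on $(\Lie A)_i$ through a single embedding. So $(\Lie A_s)_i$ is killed by $\delta$. It has dimension $m$, and hence $\delta^{-1}\mathsf V:D_{i+1}\to D_i$ is bijective. The same holds for $A_0$. These bijections commute with $j$, and they exist for all $i$ with at most one exception. Thus if $j$ is divisible by $\delta$ on one component, it is divisible on all of them. Dividing by a generator of the prime of $R$ above $v$ would then give a homomorphism whose norm is a unit at $v$. This is impossible, since all norms lie in $\delta^2R_0$.
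\end{proof}

\subsection{Special divisors}

For even $m$, put $\CX=\CM(\Lambda)$, and put $\Lambda(S)=\Hom_R(A_0,A_S)$ for a connected $\CX$-scheme $S$.

For odd $m\ge1$, choose $(\Lambda^\sharp,u)$ as in Lemma~\ref{lattice}. Let $\CX$ classify tuples $(A,\lambda,j,\alpha)$, where $(A,\lambda)$ is as in $\CM(\Lambda^\sharp)$, where $j\in\Hom_R(A_0,A)$, and where $\alpha$ is a $U^p$-orbit of level structures for $V\perp Eu$ that send $j$ to $u$. By the rigidity and the extension property of homomorphisms, $\CX$ is finite and unramified over $\CM(\Lambda^\sharp)$. We pull back $\CN$ and $\LL$ from there. By Lemma~\ref{lattice}, the complex fibers of $\CX$ are again given by \eqref{uniformization}, where now $U_p$ is the stabilizer of $\Lambda_p^\sharp$ in $\U(V_p)$. Put
\[
 \Lambda(S)=\Hom_R(A_0,A_S)/Rj.
\]
The norm of $j$ shows that it is not divisible. So orthogonal projection identifies $\Lambda(S)$ with a lattice in $j^\perp$.

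In both cases, let $\Omega\subset V(\Af^p)$ be a $U^p$-stable compact open set, and let $\Phi$ be the characteristic function of $\Lambda_p\times\Omega$. For $t\in F^\times$, let $\CZ_t\to\CX$ classify the elements
\[
 x\in\Lambda(S),\qquad q(x)=t,\qquad \alpha(x)\in\Omega.
\]
This scheme is finite and unramified over $\CX$, and empty unless $t$ is totally positive. To see this for odd $m$, note that $x$ has a unique lift $\tilde x\in\Hom_R(A_0,A_S)$ with $\langle\tilde x,j\rangle$ in a fixed set of representatives of $\delta R/\delta^2R$. The points of $\CZ_t$ above $[z,g]\in X^\nu$ are the vectors $x\in V^\nu$ with $q(x)=t$, $x\perp z$ and $\Phi(g^{-1}x)=1$. \'Etale locally on $\CX$, the scheme $\CZ_t$ is a disjoint union of closed subschemes, one for each $x$. We call them its \textit{branches}.

Arithmetic intersection numbers on a flat projective $\CO$-scheme are well defined in $\RR/\CQ_p$. Write $X$ for the generic fiber of $\CX$. For a Hermitian line bundle $\overline M$ on $\CX$, put
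\[
 \adeg\overline M=\frac{\overline M\cdot\LL^n}{[K:E]\deg_LX},\qquad h(\CX)=\adeg\LL.
\]
Define $h(\CM(\Lambda))$ in the same way. These heights do not depend on $K$ or $U^p$.

\begin{proposition}\label{special}
The following statements hold.
\begin{enumerate}[(1)]
\item The scheme $\CX$ is smooth over $\CO$. Each branch of $\CZ_t$ is a Cartier divisor, and $\ob(x)$ identifies its normal bundle with $\CL^{-1}$.
\item Let $t$ be minimal. If $n=0$, then $\CZ_t$ is empty. If $n\ge1$, then $\CZ_t$ is smooth over $\CO$, and there is a morphism $\coprod\CX'\to\CZ_t$ from a finite union of models of dimension $n-1$ which preserves $\LL$ and is an isomorphism on generic fibers.
\item If $m\ge3$ is odd, then $h(\CX)\equiv h(\CM(\Lambda))$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We prove (1). Let $I$ be the ideal of a branch. Lemma~\ref{deformation}(2), applied to $V(I)\subset V(I^2)$, shows that $\ob(x):\CL\to I/I^2$ is surjective. So $I$ is principal by Nakayama's lemma.

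In even rank, take $j$ as in Lemma~\ref{deformation}(4). The elements $a$ with $[j,a]=1$ generate $\CN_s$, so one of them has $\ob(a)\ne0$. By Lemma~\ref{deformation}(3), the equation of the branch of $j$ has a nonzero derivative along the special fiber. Hence this branch is smooth over $\CO$ at $s$. By properness, it is enough to test smoothness in characteristic $p$. Thus $\CX$ is smooth for odd $m$, and $\CZ_t$ is smooth for even $m$ and minimal $t$.

For any $t$, the complex description shows that $\CZ_t$ contains no component of $X$. So the generator of $I$ is not a zero divisor, and the surjection $\CL|_{V(I)}\to I/I^2$ is an isomorphism.

\textbf{Step 2.} We prove (2). For even $m$, decompose $\CZ_t$ according to the $U^p$-orbit of $\alpha(x)$. By definition, each nonempty piece is a model of odd rank $m-1$, with $j=x$.

Let $m$ be odd. The Gram determinant of $j,\tilde x$ is $q(j)t\in\delta^2R_0^\times$. So $[\ ,\ ]$ is perfect on $P=Rj+R\tilde x$, and at a point $s$ of characteristic $p$ we have $\CN_s=P_s\perp P_s^\perp$. The map $\ob$ kills $P_s$, so it does not kill $P_s^\perp$. For $m=1$ we have $P_s^\perp=0$. In that case there is no such point, and $\CZ_t$ is empty. For $m\ge3$, we can choose $a$ with $[j,a]=0$, $[\tilde x,a]=1$ and $\ob(a)\ne0$. Its tangent vector is tangent to $\CX$ but not to the branch of $x$. Hence $\CZ_t$ is smooth.

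Now decompose $\CZ_t$ according to $\langle\tilde x,j\rangle$ and the orbit of $\alpha(x)$. A complex point of a piece gives a decomposition $\Lambda^\sharp\cong\Lambda'\perp P$, with $\Lambda'$ standard of rank $m-1$. The rule $A'\mapsto A'\times(P\otimes_RA_0)$ maps $\CM(\Lambda')$, with the induced level, to this piece. It is an isomorphism on generic fibers by \eqref{uniformization}, since $P$ splits off the Betti lattice at every complex point. It preserves $\LL$ because $\ob$ vanishes on the summand coming from $P$.

\textbf{Step 3.} We prove (3). By Lemma~\ref{deformation}(4), $j$ is a closed immersion on $p$-divisible groups. So $A^\flat=A/j(A_0)$ is an abelian scheme over $\CX$, and $H(A)\to H(A^\flat)$ is surjective. The orthogonal splitting up to isogeny gives $A^\flat$ a quasi-polarization and a level structure. Since $\Lambda=\Lambda^\sharp/Ru$, they define a point of $\CM(\Lambda)$ on the generic fiber, and hence everywhere by flatness. We get a morphism $\pi:\CX\to\CM(\Lambda)$ which is a finite \'etale cover on generic fibers.

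The surjection $\CN\to\pi^*\CN_{\CM(\Lambda)}$ is compatible with the maps to $L^{-1}$. Hence $\pi^*\CL=\CL$ above the open subset of $\CM(\Lambda)$ on which $\operatorname{im}\ob$ is invertible. This subset contains all points of codimension one. Since $\pi$ is proper, it maps each component of a special fiber onto such a component. So $\pi^*\CL=\CL$ in codimension one, and therefore everywhere. The projection formula gives (3).
\end{proof}

\subsection{Arithmetic generating series}

For $y=(y_\nu)\in\RR_{>0}^d$ and $0\ne x\in V^\nu$, Kudla's Green function \cite{Kud2} is
\begin{equation}\label{green}
 g(x,y,z)=\int_1^\infty e^{-4\pi y_\nu r\|x\|_z^2}\,\frac{dr}r
 =-\log\big(4\pi e^\gamma y_\nu\|x\|_z^2\big)+O(\|x\|_z^2),
\end{equation}
where the estimate holds as $\|x\|_z\to0$. For $t\ne0$, define a function on $X^\nu$ by
\[
 g_t(y)[z,g]=\sum_{x\in V^\nu,\ q(x)=t}\Phi(g^{-1}x)\,g(x,y,z).
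\]
We regard a pair $(\CZ,g)$ as the line bundle $\CO(\CZ)$ with $\|1\|^2=e^{-g}$. Put
\[
 \Zh_t(y)=(\CZ_t,g_t(y))\quad(t\ne0),\qquad
 \Zh_0(y)=\Phi(0)\Big(-\LL+\big(0,-\log(4\pi e^\gamma y_\nu)\big)\Big).
\]

Let $\mu$ be the invariant probability measure on $X^\nu$. There are $2[K:E]$ embeddings $\sigma$ above each $\nu$. Thus $\phi_t(y)=\adeg\Zh_t(y)$ is given by
\begin{equation}\label{phi}
\begin{aligned}
 \phi_t(y)&=\frac{(\LL|_{\CZ_t})^n}{[K:E]\deg_LX}+\sum_\nu\int_{X^\nu}g_t(y)\,d\mu\qquad(t\ne0),\\
 \phi_0(y)&=-\Phi(0)\big(h(\CX)+c+\log\Nm y\big),
\end{aligned}
\end{equation}
where $\Nm y=\prod_\nu y_\nu$. We fix real representatives of $h(\CX)$ and of the numbers $(\LL|_{\CZ_t})^n$, taking $0$ when $\CZ_t$ is empty. Then each $\phi_t$ is a real-valued function. We write $y\to\infty$ when all $y_\nu\to\infty$. The integrals in \eqref{phi} then decrease to $0$.

\section{Eisenstein series}\label{analysis}

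This section contains the analytic part of the proof. We first prove a vanishing lemma for quotients of Hilbert modular forms. Then we compute the few coefficients of the Eisenstein series that the lemma requires.

\subsection{A vanishing lemma}

Let $\tau\in\mathcal H^d$ have imaginary part $y$, and put $\bq^t=e^{2\pi i\operatorname{tr}(t\tau)}$. Let $\psi$ be the standard additive character of $F\backslash\mathbb A_F$. A \textit{form} of weight $k$ is a smooth function on $\mathcal H^d$ which has parallel weight $k$ for some congruence subgroup of $\SL_2(F)$. By strong approximation, the action $\beta f=f|_k\beta^{-1}$ of $\SL_2(F)$ extends to a smooth action of $\SL_2(\Af)$. Write
\[
 \bn(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
 \bn^-(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix},\quad
 \mathbf m(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\quad
 \mathbf w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
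\]
For $b\in\Af$, the element $\bn(b)$ multiplies $\bq^t$ by $\psi(bt)$.

A \textit{formal series} is a sum $\sum a_t\bq^t$ with $a_t\in\CC$, in which $t$ is zero or totally positive and lies in some fractional ideal. Formal series form an integral domain. By Koecher's principle, the expansion of a holomorphic form is a formal series.

\begin{definition}
A vector in a representation of $\SL_2(\Af)$ has type $m$ at $v\mid p$ if it is fixed by $\bn((\fa\fd_F)_v^{-1})$ and $\bn^-(\fn_v)$, and if $\mathbf m(a)$ acts on it by $\chi_v(a)$ for $a\in\CO_{F_v}^\times$. It has type $m$ if this holds for all $v\mid p$.
\end{definition}

The type depends only on the parity of $m$. Multiplication or division by a form of type $2$ preserves it.

Holomorphic forms of given weight, type and principal level away from $p$ make up a finite-dimensional space. This space has a basis with rational Fourier coefficients. Indeed, by \cite[Section~1]{Shi}, $\operatorname{Aut}(\CC)$ acts on holomorphic forms through their coefficients, and it conjugates the action of $\SL_2(\Af)$ by matrices $\operatorname{diag}(a,1)$ with $a\in\widehat\ZZ^\times$. So it preserves the space.

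The next lemma adapts a classical argument of Atkin--Lehner type, used in \cite[Section~13]{Zha}, to meromorphic forms.

\begin{lemma}\label{vanishing}
Let $\theta\ne0$ be a holomorphic form of weight $2$ and type $2$. Let $B$ be a formal series such that $\theta B$ is a holomorphic form of weight $m+2$ and type $m$. If $B_t=0$ for all minimal $t$, then $B=0$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the space of quotients of holomorphic forms whose weights differ by $m$. It is a smooth representation of $\SL_2(\Af)$. It embeds in the fraction field of the ring of formal series, compatibly with the elements $\bn(b)$. Thus $B$ is a vector of type $m$ in $\mathcal K$. In particular, $B_t=0$ unless $v(t)\ge v(\fa)$ for all $v\mid p$.

Let $e_v$ be the average over $\bn(\varpi_v^{-1}(\fa\fd_F)_v^{-1})$, where $\varpi_v$ is a uniformizer of $F_v$. It keeps the terms with $v(t)>v(\fa)$. The hypothesis therefore says that $\prod_{v\mid p}(1-e_v)B=0$. Operators at different places commute. So it suffices to show that a vector $f\in\mathcal K$ of type $m$ at $v$ with $e_vf=f$ is zero.

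If $\chi_v$ is ramified, then $f$ is fixed by $\bn(\fn_v^{-1})$ and $\bn^-(\fn_v)$. These generate a group containing $\mathbf m(\CO_{F_v}^\times)$, which acts on $f$ by a nontrivial character. Hence $f=0$.

If $\chi_v$ is unramified, then $f$ is fixed by $\bn(\varpi_v^{-1}\fn_v^{-1})$ and $\bn^-(\fn_v)$. These generate $\SL_2(F_v)$. By strong approximation, the stabilizer of $f$ in $\SL_2(F)$ is dense in $\SL_2(\RR)^d$. So the meromorphic function $f$ is invariant under $\SL_2(\RR)^d$ in weight $m\ne0$. Rotations about a point where $f$ is regular show that $f$ vanishes there.
\end{proof}

\subsection{The Siegel--Weil formula}

Let $r$ be the Weil representation of $\SL_2(\Af)$ on Schwartz functions on $V(\Af)$. Thus $\bn(b)$ acts by multiplication by $\psi(bq(x))$, the element $\mathbf m(a)$ sends $\Phi(x)$ to $\chi(a)|a|^m\Phi(ax)$, and $\mathbf w$ acts by the Fourier transform times a Weil index.

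Our function $\Phi$ has type $m$. Indeed, $q(\Lambda_v)\subset\fa_v$ for $v\mid p$. The Fourier transform of $1_{\Lambda_v}$ is supported on $\fd_F^{-1}\delta^{-1}\Lambda_v^\vee$. Since $q(\Lambda_v^\vee)\subset\CO_{F_v}$, the norms on this support lie in $(\fn\fd_F)_v^{-1}$.

From now on, the set $\Omega$ for $V$ is a product of local lattices. So $\Phi$ is factorizable and $\Phi(0)=1$. For $\beta\in\SL_2(\Af)$ with bottom row $(\beta_1,\beta_2)$, put
\[
 f_s(\beta)=r(\beta)\Phi(0)\prod_{v\nmid\infty}\max\big(|\beta_1|_v/|\fn|_v,\ |\beta_2|_v\big)^{-2s}.
\]
Let $B\subset\SL_2$ be the upper triangular subgroup, and define
\[
 \CE(\tau,s)=\sum_{\beta\in B(F)\backslash\SL_2(F)}f_s(\beta)\,(\Nm y)^s\big|_m\beta .
\]
The section $f_s$ has type $m$ for every $s$, and hence so does $\CE(\tau,s)$. Define $\CE^\nu(\tau,s)$ in the same way from $y_\nu(\Nm y)^s$, with the weight at $\nu$ lowered to $m-2$.

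Since $d\ge2$, none of these weights is zero at all infinite places. So Eisenstein series of these weights have no pole at $s=0$, and their values there depend only on $f_0$. The lowering operator $-2iy_\nu^2\partial/\partial\bar\tau_\nu$ commutes with the slash action. Therefore
\begin{equation}\label{lowering}
 -2iy_\nu^2\frac{\partial}{\partial\bar\tau_\nu}\CE(\tau,s)=s\,\CE^\nu(\tau,s).
\end{equation}
In particular, $\CE(\tau,0)$ is holomorphic in $\tau$. We write
\[
 \CE=\CE(\tau,0)=\sum_t\CE_t\bq^t,\qquad
 \CE'=\frac{\partial\CE}{\partial s}(\tau,0)=\sum_t\CE_t'(y)\bq^t.
\]

\begin{theorem}[Siegel--Weil formula]\label{SW}
The following identities hold.
\begin{enumerate}[(1)]
\item For every real place $\nu$,
\[
 \CE^\nu(\tau,0)=\kappa\,y_\nu\int_{X^\nu}\sum_{x\in V^\nu}\Phi(g^{-1}x)\,e^{-4\pi y_\nu\|x\|_z^2}\,\bq^{q(x)}\,d\mu .
\]
\item If $n\ge1$, then $\CE_0=1$, and $\CE_t=-\deg_LZ_t/\deg_LX$ for $t\ne0$, where $Z_t$ is the generic fiber of $\CZ_t$. If $n=0$, then $\CE=0$.
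\end{enumerate}
\end{theorem}

Part (1) is the formula for the anisotropic space $V^\nu$; see \cite{Wei} for $m\ge3$ and \cite{Ich1,Ich2} for $m\le2$. Part (2) for $n\ge1$ is its geometric form \cite[Corollary~10.5]{Kud1}, stated for unitary groups in \cite[Section~4.2]{Qiu}. For $n=0$ it is the vanishing of an incoherent Eisenstein series at the center \cite[Section~2]{Kud2}.

\subsection{Explicit Fourier coefficients}

\begin{proposition}\label{coefficients}
As $y\to\infty$, the following hold.
\begin{enumerate}[(1)]
\item If $t\ne0$ is not totally positive, then $\CE_t'(y)\to0$.
\item If $t$ is minimal, then $\lim\CE'_t(y)\equiv-(\Delta_n+c)\CE_t$.
\item The limit of $\kappa^{-1}\CE_0'(y)-\log\Nm y$ is $0$ for $n\ge1$, and is congruent to $\Delta_0+c$ for $n=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficient of $\bq^t$ in $\CE(\tau,s)$ is a product of local integrals $W_v(s)$, with an extra term $(\Nm y)^s$ when $t=0$. We compute these integrals for the self-dual measures.

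\textbf{Step 1.} At a real place we use the classical formulas of \cite[Section~7.2]{Miy}, omitting the index $\nu$. For $t>0$,
\[
 W_\nu(s)=\frac{(-2\pi i)^mt^n(\pi t)^s}{\Gamma(m+s)}
 \left(1+\frac1{\Gamma(s)}\int_0^\infty e^{-r}\Big(\big(1+\tfrac r{4\pi ty}\big)^{n+s}-1\Big)r^{s-1}dr\right).
\]
At $s=0$, the bracket has value $1$ and derivative $O(1/y)$. For $t<0$, both $W_\nu(0)$ and $W'_\nu(0)$ tend to $0$ as $y\to\infty$. For $t=0$, $W_\nu(s)$ is a constant multiple of
\begin{equation}\label{arch constant}
 4^{-s}\frac{\Gamma(n+2s)}{\Gamma(m+s)\Gamma(s)}\,y^{-n-s}.
\end{equation}

\textbf{Step 2.} At a finite place, $W_v(s)=\int_{F_v}f_s(\mathbf w\bn(b))\psi(-tb)\,db$. Let $v\mid p$. We have
\[
 \mathbf w\bn(b)=\begin{pmatrix}b^{-1}&-1\\0&b\end{pmatrix}\bn^-(b^{-1}).
\]
Since $f_s$ has type $m$, this gives
\[
 f_s(\mathbf w\bn(b))=\begin{cases}
 \chi_v(b)|b|^{-m-2s},&|b|\ge|\fn|_v^{-1},\\
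 |\fn|_v^{2s}f_0(\mathbf w\bn(b)),&|b|\le|\fn|_v^{-1}.
 \end{cases}
\]
Suppose that $\chi_v$ is unramified. Then the second line is constant in $b$. For minimal $t$, the character $\psi(-tb)$ is trivial on $\fn_v^{-1}$ and on no larger ideal. So only $\fn_v^{-1}$ and the next shell contribute. For $t=0$, the shells give a geometric series.

Suppose that $\chi_v$ is ramified. It is then tame, so $\chi_v(b)|b|^{-m-2s}$ is invariant under translation by $\fn_v^{-1}$ outside $\fn_v^{-1}$. For minimal $t$, the character $\psi(-tb)$ is nontrivial on $\fn_v^{-1}$, so the shells outside $\fn_v^{-1}$ contribute zero. They also contribute zero for $t=0$.

In both cases we find that, up to a factor independent of $s$,
\begin{equation}\label{local factor}
 W_v(s)=\frac{|\fn|_v^{2s}}{L_v(m+2s,\chi)}\times
 \begin{cases}1,&t\text{ minimal},\\L_v(n+2s,\chi),&t=0.\end{cases}
\end{equation}
The same calculation applies at all but finitely many $v\nmid p$.

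\textbf{Step 3.} We check rationality. Let $v$ be any finite place, with residue cardinality $N_v$ and Weil index $\gamma_v$. The integral of $f_0(\mathbf w\bn(b))\psi(-tb)$ over a fractional ideal $\mathfrak b$ is
\[
 \gamma_v\operatorname{vol}(\mathfrak b)\operatorname{vol}\{x\in\operatorname{supp}\Phi_v:\ q(x)-t\in(\mathfrak b\fd_F)^{-1}\}.
\]
Hence $W_v(s)$ is $\gamma_v\operatorname{vol}(\CO_{F_v})\operatorname{vol}(\operatorname{supp}\Phi_v)$ times a rational function of $N_v^{-2s}$ over $\QQ$. For $t\ne0$ this function is a polynomial. The product over finite places is then regular at $s=0$, and Step 1 gives (1).

The product of these constants over all finite $v$ lies in $i^{md}|d_F|^{1/2}d_{E/F}^{m/2}\,\QQ$, by the product formula for Weil indices. By the Siegel--Klingen theorem \cite{Sie} and the functional equation,
\[
 L_f(m,\chi)\in\pi^{md}|d_F|^{1/2}d_{E/F}^{m/2}\,\QQ^\times .
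\]
So for minimal $t$, the coefficient of $\bq^t$ is the product of the brackets in Step 1 with
\[
 P_t(s)\cdot\frac{(\Nm t)^s}{(\Nm\fn)^{2s}}
 \left(\frac{\pi^s\Gamma(m)}{\Gamma(m+s)}\right)^d\frac{L_f(m,\chi)}{L_f(m+2s,\chi)}.
\]
Here $P_t$ is a finite product of rational functions over $\QQ$ in the variables $N_v^{-2s}$ with $v\nmid p$, each regular at $s=0$. Thus $\CE_t=P_t(0)\in\QQ$ and $P_t'(0)\equiv0$. Also $\log\Nm t\equiv\log\Nm\fa$ and $\Gamma'(m)/\Gamma(m)=H_n-\gamma$. We obtain
\[
 \lim\CE_t'(y)\equiv\CE_t\left(\log\Nm\fa-2\log\Nm\fn+d(\log\pi+\gamma-H_n)-2\frac{L_f'(m,\chi)}{L_f(m,\chi)}\right).
\]
Since $\Nm\fn=|d_F|d_{E/F}$, the bracket is $-(\Delta_n+c)$ by \eqref{Delta}. This proves (2).

\textbf{Step 4.} The constant term is $(\Nm y)^s+(\Nm y)^{-n-s}C(s)$, with $C$ regular at $0$. This gives (3) for $n\ge1$. For $n=0$, Theorem~\ref{SW}(2) gives $C(0)=-1$. By \eqref{arch constant} and \eqref{local factor}, $C(s)$ is a constant multiple of
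\[
 P_0(s)\,(\Nm\fn)^{-2s}\left(\frac{4^{-s}\Gamma(1+2s)}{\Gamma(1+s)^2}\right)^d\frac{L_f(2s,\eta)}{L_f(1+2s,\eta)}.
\]
Here $P_0$ is again a finite product of rational functions over $\QQ$ in the $N_v^{-2s}$ with $v\nmid p$. The other factors are finite and nonzero at $0$. Hence so is $P_0$, and $P_0'(0)/P_0(0)\equiv0$. Therefore
\[
 \tfrac12\CE_0'(y)-\log\Nm y=-\frac{C'(0)}{2C(0)}
 \equiv\log\Nm\fn+d\log2+\frac{L_f'(1,\eta)}{L_f(1,\eta)}-\frac{L_f'(0,\eta)}{L_f(0,\eta)}.
\]
The functional equation gives
\[
 -\frac{L_f'(0,\eta)}{L_f(0,\eta)}=\frac{L_f'(1,\eta)}{L_f(1,\eta)}+\log\Nm\fn-d(\gamma+\log(2\pi)).
\]
Substituting it, we get $\Delta_0+c$.
\end{proof}

\section{Comparison of two series}\label{comparison}

We now prove the two theorems. Subsection~\ref{difference} shows that the difference series is a formal series. Subsection~\ref{embeddings} shows that its product with a difference of theta series is modular. Subsection~\ref{final} carries out the induction.

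\subsection{The difference series}\label{difference}

For $t\in F$, put
\[
 \CD_t=\phi_t(y)+\kappa^{-1}\CE'_t(y)+(\fh_n+c)\CE_t .
\]
The use of the lowering operator in the next lemma follows \cite{ES,GS}.

\begin{lemma}\label{formal}
The numbers $\CD_t$ do not depend on $y$, and $\CD=\sum_t\CD_t\bq^t$ is a formal series. Moreover $\CD_0\equiv\fh_n-h(\CX)$.
\end{lemma}

\begin{proof}
Differentiate \eqref{lowering} at $s=0$ and apply Theorem~\ref{SW}(1). This gives
\[
 y_\nu\frac{\partial}{\partial y_\nu}\kappa^{-1}\CE'_t(y)=\int_{X^\nu}\sum_{q(x)=t}\Phi(g^{-1}x)\,e^{-4\pi y_\nu\|x\|_z^2}\,d\mu .
\]
By \eqref{green} and \eqref{phi}, the right hand side is $-y_\nu\partial\phi_t/\partial y_\nu$. This includes $t=0$, where only $x=0$ occurs. So $\CD_t$ is constant, and we may compute it by letting $y\to\infty$. By Proposition~\ref{coefficients}(1), it vanishes unless $t$ is zero or totally positive. All three terms vanish outside a fixed fractional ideal. The value of $\CD_0$ follows from \eqref{phi}, Proposition~\ref{coefficients}(3) and Theorem~\ref{SW}(2).
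\end{proof}

\subsection{Two embeddings}\label{embeddings}

Let $W$ be a totally positive Hermitian plane with a standard lattice $M$. One exists by Lemma~\ref{lattice}, applied to $R$ with its norm form. Put $V^+=V\perp W$ and $\Lambda^+=\Lambda\perp M$. Let $\CX^+$ be the corresponding model, formed with the pair $(\Lambda^\sharp\perp M,u)$ if $m$ is odd. For a compact open set $\Omega_W\subset W(\Af^p)$, let $\Phi_W$ be the characteristic function of $M_p\times\Omega_W$. Let $\Zh_t^+(y)$ be the arithmetic divisors on $\CX^+$ attached to $\Phi^+=\Phi\otimes\Phi_W$.

After shrinking $U^p$, each $k\in\SU(W)(\Af^p)$ defines a morphism
\[
 i_k:\CX\longrightarrow\CX^+,\qquad (A,\alpha)\longmapsto\big(A\times(M\otimes_RA_0),\ \alpha\oplus k^{-1}\big).
\]
On complex points it is $[z,g]\mapsto[z,gk]$, and it preserves $\LL$. The theta series
\[
 \theta_k=\sum_{w\in W}\Phi_W(k^{-1}w)\,\bq^{q(w)}
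\]
is a holomorphic form of weight $2$ and type $2$ with integer coefficients.

We can choose $k$ and $\Omega_W$ so that
\[
 \theta:=\theta_1-\theta_k\ne0 .
\]
Indeed, take $0\ne w_0\in M$. Its orbit under $\SU(W)(\Af^p)$ is uncountable, so $kw_0\notin M$ for some $k$. A compact subset of $W(\Af^p)$ contains only finitely many vectors of $M$ of norm $q(w_0)$. So $k\Omega_W$ contains none if $\Omega_W$ is a small neighbourhood of $w_0$. Then $\bq^{q(w_0)}$ occurs in $\theta_1$ and not in $\theta_k$. We fix these choices.

\subsubsection*{The pull-back formula}

The following adjunction argument is modelled on \cite{BHY}.

\begin{lemma}\label{pullback}
For every $t\in F$, and also with $k$ replaced by $1$,
\[
 i_k^*\Zh^+_t(y)=\sum_{w\in W}\Phi_W(k^{-1}w)\,\Zh_{t-q(w)}(y).
\]
All but finitely many terms are of the form $(0,g)$, and their sum converges uniformly.
\end{lemma}

\begin{proof}
For $t=0$ only $w=0$ contributes, since no $V^\nu$ represents a totally negative element. The formula is then clear. Let $t\ne0$. For a connected $\CX$-scheme $S$ we have $\Lambda^+(S)=\Lambda(S)\perp M$. Near the image of a geometric point $s$ of $\CX$, the bundle $\CO(\CZ_t^+)$ is thus the tensor product of the bundles of branches indexed by vectors $x+w$ of norm $t$.

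If $x\ne0$, the branch of $x+w$ pulls back to the branch of $x$ in $\CZ_{t-q(w)}$, because $w$ extends over all of $\CX$. If $x=0$, the branch contains the image of $\CX$. Its line bundle then pulls back to $\CL^{-1}$ by Proposition~\ref{special}(1). These identifications are canonical, so they glue.

It remains to compare the metrics. For $z\in D^\nu$ we have $\|x+w\|_z=\|x\|_z$. So the terms of the Green functions with $x\ne0$ agree, which also gives the convergence. For $x=0$, the identification is the restriction of the map $1\mapsto\ob(w)$, because over $\CC$ the section in Lemma~\ref{deformation}(2) is the horizontal one. By \eqref{green}, it carries the squared norm to $4\pi e^\gamma y_\nu$ times that of $L^{-1}$. This is the metric of $\Zh_0(y)$.
\end{proof}

\subsubsection*{Modularity}

We use the following two results on the complex fibers of $\CX^+$. Write $Z_t^+$ for the class of $\Zh_t^+(y)$ in $\Pic(X^+)$.

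\begin{theorem}\label{modularity}
The following series are forms of weight $m+2$, and they depend $\SL_2(\Af)$-equivariantly on $\Phi^+$.
\begin{enumerate}[(1)]
\item \textup{(Liu \cite[Theorem~3.5]{Liu}, after \cite{YZZ}.)} The series $\sum_tl(Z_t^+)\bq^t$, for any linear functional $l$ on $\Pic(X^+_\CC)\otimes\CC$. It converges absolutely and is holomorphic.
\item \textup{(Kudla--Millson \cite{KM}, Kudla \cite{Kud2}; see \cite[Section~4]{Liu}.)} The series of curvature forms $\Theta=\sum_tc_1(\Zh_t^+(y))\bq^t$. It is the Kudla--Millson theta series, and it converges in the space of smooth $(1,1)$-forms on each complex fiber.
\end{enumerate}
\end{theorem}

In particular, both series have type $m$. The next proposition is the main step of the proof.

\begin{proposition}\label{key}
There is a holomorphic form $f$ of weight $m+2$ and type $m$ with $\theta\CD\equiv f$ coefficientwise.
\end{proposition}

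\begin{proof}
For a Hermitian $\QQ$-line bundle $\overline N$ on $\CX^+$, put
\[
 \ell(\overline N)=\adeg(i_1^*\overline N)-\adeg(i_k^*\overline N).
\]
We show that $\ell$ carries the generating series to a form, and then apply Lemma~\ref{pullback}.

\textbf{Step 1.} By strong approximation for the special unitary group, the connected component of a complex point $[z,g]$ of $\CX^+$ depends only on $\det g$. Since $\det k=1$, the functional
\[
 \varphi\longmapsto\ell(0,\varphi)=\frac1{2[K:E]}\sum_\sigma\int_{X_\sigma}(i_1^*\varphi-i_k^*\varphi)\,d\mu
\]
kills locally constant functions. On a compact K\"ahler manifold, the Green operator recovers $\varphi$ continuously from $dd^c\varphi$, up to a locally constant function. Hence $\ell(0,\varphi)=T(dd^c\varphi)$ for a continuous linear functional $T$ on smooth $(1,1)$-forms.

\textbf{Step 2.} The map $\Pic(X^+)\to\Pic(X^+_\CC)$ is injective. By Theorem~\ref{modularity}(1) and the existence of a rational basis, we can therefore write
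\[
 Z_t^+=\sum_{i}f_{i,t}N_i\qquad\text{in }\Pic(X^+)_\QQ .
\]
Here the $f_i$ are finitely many holomorphic forms of weight $m+2$ and type $m$, with rational coefficients $f_{i,t}$. Since $\CX^+$ is smooth and projective and $\CO$ is a principal ideal domain, every vertical divisor is principal. Thus $\Pic(\CX^+)=\Pic(X^+)$. Extend each $N_i$ to a Hermitian $\QQ$-line bundle $\overline N_i$ on $\CX^+$. Then
\[
 \Zh_t^+(y)-\sum_if_{i,t}\overline N_i=(0,\varphi_{t,y})
\]
for a smooth function $\varphi_{t,y}$, and $dd^c\varphi_{t,y}$ is the curvature of the left hand side. Choose real representatives of the $\ell(\overline N_i)$, and put
\[
 G=T\Big(\Theta-\sum_if_i\,c_1(\overline N_i)\Big)+\sum_i\ell(\overline N_i)f_i .
\]
By Theorem~\ref{modularity}(2), $G$ is a form of weight $m+2$ and type $m$. By Step 1, its coefficients satisfy $G_t(y)\equiv\ell(\Zh_t^+(y))$.

\textbf{Step 3.} Write $\theta=\sum_a\theta(a)\bq^a$. Lemma~\ref{pullback} gives
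\[
 G_t(y)\equiv\sum_a\theta(a)\,\phi_{t-a}(y).
\]
This sum converges, and only finitely many of its terms involve a choice of representative. Put
\[
 f=G+\theta\cdot\big(\kappa^{-1}\CE'+(\fh_n+c)\CE\big).
\]
This is a form of weight $m+2$ and type $m$, and $f_t(y)\equiv(\theta\CD)_t$ for all $t$ and $y$. The continuous function $f_t(y)$ thus takes values in one coset of the countable group $\CQ_p$. It is therefore constant, and $f$ is holomorphic.
\end{proof}

\subsection{The final formula}\label{final}

\begin{proof}[Proof of Theorem~\ref{local}]
We use induction on $n$, for all spaces $V$ and all models $\CX$ at once. We first show that $\CD_t\equiv0$ for minimal $t$, by letting $y\to\infty$.

If $n=0$, then $\CZ_t$ is empty by Proposition~\ref{special}(2), and $\CE_t=0$. So $\CD_t\equiv0$ by Proposition~\ref{coefficients}(2).

If $n\ge1$, then Proposition~\ref{special}(2), the induction hypothesis and Theorem~\ref{SW}(2) give
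\[
 \lim\phi_t(y)\equiv\frac{\deg_LZ_t}{\deg_LX}\,\fh_{n-1}=-\fh_{n-1}\CE_t .
\]
With Proposition~\ref{coefficients}(2), we get
\[
 \CD_t\equiv\big(-\fh_{n-1}-(\Delta_n+c)+(\fh_n+c)\big)\CE_t=0 .
\]

Now let $\rho:\CC/\CQ_p\to\QQ$ be any $\QQ$-linear map, and apply it to Fourier coefficients. Since $\theta$ has integer coefficients, Proposition~\ref{key} gives $\theta\,\rho(\CD)=\rho(f)$. Writing $f$ in a rational basis shows that $\rho(f)$ is a holomorphic form of weight $m+2$ and type $m$. Lemma~\ref{vanishing} gives $\rho(\CD)=0$. As $\rho$ is arbitrary, $\CD_t\equiv0$ for all $t$. For $t=0$ this says that $h(\CX)\equiv\fh_n$, by Lemma~\ref{formal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lattice is standard above every prime $p$. By the projection formula, the class of $h_{\LL}(X)$ in $\RR/\CQ_p$ is the average of $h(\CM(\Lambda))$ over the points $A_0$ of the toric factor of the RSZ model. By Theorem~\ref{local} and Proposition~\ref{special}(3), each of these heights is congruent to $\fh_n$. Hence
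\[
 h_{\LL}(X)-\fh_n\in\bigcap_p\CQ_p .
\]
This intersection is zero by unique factorization in $\ZZ$. Therefore $h_{\LL}(X)=\fh_n$.
\end{proof}

\end{document}
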